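# Short proofs of rigidity and flexibility for maps with split differential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiner, Müller, Székelyhidi and Xie proved that for $n\ge2$, a $W^{1,2}$ map on a product domain in $\mathbb R^n\times\mathbb R^n$ is split if its differential is split and invertible almost everywhere. We give a proof in a few lines. We also simplify the proofs of their two companion theorems: the five-gradient counterexample for $n=1$, and stability for $n\geq 2$. For the counterexample, one explicit open subset of $SL_2(\mathbb R)$ replaces the theory of $T_5$ configurations, and no convex integration theorem is quoted.

## 1. Introduction

Let $\Omega=\Omega_1\times\Omega_2$, where $\Omega_1,\Omega_2\subset\mathbb R^n$ are connected and open, and write $z=(x,y)$. A map $f:\Omega\to\mathbb R^{2n}$ is *split* if it has the form $(g(x),h(y))$ or $(h(y),g(x))$.

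Let $L_1$ and $L_2$ be the spaces of block diagonal and block antidiagonal matrices with $n\times n$ blocks, and let $L=L_1\cup L_2$. Since the factors are connected, a locally integrable function whose distributional $y$-derivatives vanish is a.e. a function of $x$ alone, and symmetrically. Hence a Sobolev map is split exactly when $\nabla f\in L_1$ a.e. or $\nabla f\in L_2$ a.e.

The following are Theorems 1.2, 1.3 and 1.5 of Kleiner, Müller, Székelyhidi and Xie [1]. The first is the main rigidity theorem. In the second we have made the boundary values explicit.

**Theorem A (rigidity).** *Let $n\ge2$ and $f\in W^{1,2}_{\rm loc}(\Omega;\mathbb R^{2n})$. If $\nabla f$ is invertible and belongs to $L$ almost everywhere, then $f$ is split.*

**Theorem B (failure for $n=1$).** *Let $n=1$ and let $\Omega$ be bounded. There are a set $K\subset L$ of five matrices of determinant $1$ and a bi-Lipschitz map $f:\mathbb R^2\to\mathbb R^2$ such that $\nabla f\in K$ a.e. in $\Omega$ and*
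$$f(z)=X_*z\quad\text{for }z\notin\Omega,\qquad X_*=\frac1{17}\begin{pmatrix}15&-8\\8&15\end{pmatrix}.$$
*In particular $f|_\Omega$ is not split, since its first component is nonconstant on every side of the rectangle $\Omega$.*

**Theorem C (stability).** *Let $n\ge2$ and let $\Omega$ be bounded. Suppose that $f_j\rightharpoonup f$ in $W^{1,2n}(\Omega;\mathbb R^{2n})$, that $\operatorname{dist}(\nabla f_j,L)\to0$ in $L^1$, and that*
$$\lim_{\delta\downarrow0}\limsup_{j\to\infty}|\{\det\nabla f_j<\delta\}|=0.\tag{1}$$
*Then $f$ is split, and for $i=1$ or for $i=2$ we have $\operatorname{dist}(\nabla f_j,L_i)\to0$ in $L^p$ for all $p<2n$.*

### Previous work

The exponents $2$ and $2n$ are sharp [2], and the number five is minimal [3]. Kirchheim [7] constructed the first nonaffine Lipschitz maps with finitely many gradients and no rank-one connections. Kirchheim and Preiss found an example with five symmetric gradients (see [8]), and Pompe [11] computed its hull.

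The only proofs of Theorems A–C that I know are those in [1]. There:

- Theorem A is proved using pullbacks of differential forms.
- Theorem B takes up Sections 3–5. Its proof uses Székelyhidi's criterion for $T_N$ configurations [12] and computes three $T_5$ configurations and five rank conditions. It then applies the Förster–Székelyhidi theorem on large $T_5$ sets [6], the Müller–Šverák theorem on convex integration with constraints [9], and a global invertibility theorem.
- Theorem C is deduced from Theorem A, a description of $L$ by minors, and compensated compactness.

### What is new

**Theorem A.** We use the same conservation law as [1], so this proof is a shortening of theirs. We need the law only in the form $\operatorname{div}(\nabla u\times\nabla v)=0$. The conclusion then follows at once, because the indicator of $\{\nabla f\in L_1\}$ is a function of $x$ alone and also of $y$ alone. This removes the pullback lemma, the test forms and the case analysis of null sets.

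**Theorem B.** This proof is new and is the largest simplification. We keep the five matrices of [1], with a convenient parameter. We write down a relatively open set $U\subset SL_2(\mathbb R)$ and check by hand that it contains segments of locally uniform length away from $K$. Smooth twist maps and Kirchheim's Baire category argument [7, 8], which we give in full, then produce the map. None of the $T_N$, convex integration or invertibility theorems listed above is used.

**Theorem C.** As in [1], we use weak continuity of products of block determinants. Applying it also to the two *upper* blocks selects $L_1$ or $L_2$ directly. We then need neither Theorem A, nor the description of $L$ by minors, nor positivity of the limiting Jacobian.

The three proofs are independent.

## 2. Proof of Theorem A

Let $u,v$ be the first two components of $f$, and put $J_{ij}=\partial_iu\,\partial_jv-\partial_ju\,\partial_iv$. Then, in distributions,
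$$\partial_kJ_{ij}+\partial_iJ_{jk}+\partial_jJ_{ki}=0.\tag{2}$$
For smooth functions this is $\operatorname{div}(\nabla u\times\nabla v)=0$ in the variables $z_i,z_j,z_k$. It extends to $W^{1,2}_{\rm loc}$ by mollification, since the minors converge in $L^1_{\rm loc}$.

Let $\chi$ be the indicator of $\{\nabla f\in L_1\}$. Since $n\ge2$, the vectors $\nabla u,\nabla v$ both lie in $\mathbb R^n\times\{0\}$ where $\chi=1$, and both lie in $\{0\}\times\mathbb R^n$ where $\chi=0$. They are also linearly independent. So, almost everywhere, $J_{ij}=0$ when $i,j$ belong to different factors, and
$$\chi=\mathbf 1_{\{(J_{ij})_{i,j\le n}\ne0\}}=\mathbf 1_{\{(J_{ij})_{i,j>n}=0\}}.\tag{3}$$

If $i,j$ belong to one factor and $k$ to the other, (2) reads $\partial_kJ_{ij}=0$. Thus the first indicator in (3) depends only on $x$, and the second only on $y$. Hence $\chi$ is a.e. constant, and $f$ is split. ∎

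## 3. Proof of Theorem B

Let $\Sigma=\{X\in\mathbb R^{2\times2}:\det X=1\}$. We use the Frobenius norm, for which $|X^{-1}|=|X|$ on $\Sigma$. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with $\langle X,X\rangle=\det X$.

### 3.1. The set $U$

Put $\theta=2+\sqrt3$, so that $\theta+\theta^{-1}=4$. Let $K\subset L\cap\Sigma$ consist of $X_0=I$ and
$$X_1=\begin{pmatrix}\theta&0\\0&\theta^{-1}\end{pmatrix},\quad
X_2=\begin{pmatrix}\theta^{-1}&0\\0&\theta\end{pmatrix},\quad
X_3=\begin{pmatrix}0&-\theta\\\theta^{-1}&0\end{pmatrix},\quad
X_4=\begin{pmatrix}0&-\theta^{-1}\\\theta&0\end{pmatrix}.$$
The first three affinely span the diagonal matrices, and the last two form a basis of the antidiagonal ones. So they define barycentric coordinates $\lambda_0,\dots,\lambda_4$ on $\mathbb R^{2\times2}$, with $X=\sum\lambda_iX_i$ and $\sum\lambda_i=1$. Write
$$s=\lambda_0+\lambda_1+\lambda_2,\qquad r=\lambda_3+\lambda_4,\qquad
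q=\lambda_0(\lambda_1+\lambda_2)+6\lambda_1\lambda_2,\qquad m=6\lambda_3\lambda_4 .$$

Define affine functions $\tau_i(X)=1-\langle X_i,X\rangle$ for $0\le i\le4$, and $\mu_k=\lambda_k-r/20$ for $k=3,4$. We have
$$\langle X_0,X_1\rangle=\langle X_0,X_2\rangle=2,\qquad \langle X_1,X_2\rangle=\langle X_3,X_4\rangle=7,$$
and diagonal matrices are orthogonal to antidiagonal ones. Therefore
$$\tau_0=r-\lambda_1-\lambda_2,\qquad \tau_1=r-\lambda_0-6\lambda_2,\qquad \tau_2=r-\lambda_0-6\lambda_1,$$
$$\tau_3=s-6\lambda_4,\qquad \tau_4=s-6\lambda_3,$$
and
$$1-\det X=\sum_i\lambda_i\tau_i=2(rs-q-m).\tag{4}$$
Thus $\Sigma=\{rs=q+m\}$. On three of the coordinate hyperplanes, this equation is equivalent to the following:
$$\begin{aligned}
\tau_1\tau_2&=r^2-6m&&\text{on }\{\lambda_0=0\},\\
\tau_0\tau_2&=r^2-m&&\text{on }\{\lambda_1=0\},\\
\tau_0\tau_1&=r^2-m&&\text{on }\{\lambda_2=0\}.
\end{aligned}\tag{5}$$

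Let $U$ be the set of $X\in\Sigma$ that satisfy

- **(U1)** $\lambda_i>0$ for all $i$;
- **(U2)** $\max(\tau_3,\tau_4)>0$;
- **(U3)** $\max\big(\tau_1,\ \tau_2,\ \min(\tau_0,\mu_3,\mu_4)\big)>0$.

This set is bounded and open in $\Sigma$. It contains $X_*$, whose coordinates are $(11,1,1,2,2)/17$, so that $\tau_3,\tau_0,\mu_3,\mu_4>0$ there. The conditions are symmetric under exchanging the indices $1,2$ and under exchanging $3,4$.

**Proposition 1.** *For each $P\in\overline U\setminus K$ there is $\delta>0$ such that every $Q\in U$ with $|Q-P|<\delta$ is the midpoint of a closed segment of length $2\delta$ contained in $U$.*

### 3.2. Proof of Proposition 1

We show that near $P$ at most two inequalities need to be preserved at a time, and that they can be preserved along a line in $\Sigma$. Call a set of affine functions *admissible* if it is contained in one of the pairs
$$\{\tau_i,\lambda_j\}\quad(0\le i\le4,\ 0\le j\le2,\ i\ne j),\qquad\quad\{\tau_0,\mu_k\}\quad(k=3,4).$$

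**Lemma 2.** *Near each $P\in\overline U\setminus K$, the set $U$ is a finite union of sets $\Sigma\cap\{\ell>0\text{ for all }\ell\in S\}$ with $S$ admissible.*

*Proof.* We evaluate all functions at $P$, where (U1)–(U3) hold with $\ge$ in place of $>$.

*Step 1: $\lambda_3,\lambda_4>0$, and at most one of $\lambda_0,\lambda_1,\lambda_2$ vanishes.* This says that $m>0$ and $q>0$. We exclude the other cases using $rs=q+m$.

- If $q=m=0$, then also $rs=0$. So only one $\lambda_i$ is nonzero, and $P\in K$.
- If $q=0<m$, then $r\tau_3=-6\lambda_4^2<0$, and likewise $\tau_4<0$. This contradicts (U2).
- If $m=0<q$, then $r>0$, so $\min(\mu_3,\mu_4)<0$. Also $s\tau_1=-\lambda_0^2-6\lambda_2(\lambda_0+\lambda_2)<0$, and likewise $\tau_2<0$. This contradicts (U3).

*Step 2: at least one of* (U2), (U3) *holds strictly at $P$.* Otherwise $\tau_1,\dots,\tau_4\le0$. From $\tau_1+\tau_2\le0$ we get $r\le3s$, and from $\tau_3,\tau_4\le0$ we get $s\le6\min(\lambda_3,\lambda_4)$. Hence $\mu_3,\mu_4>0$, which forces $\tau_0\le0$. Now (4) gives $\lambda_i\tau_i=0$ for every $i$.

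Since $\tau_1+\tau_2=4\tau_0-2<0$, we may assume that $\tau_1<0$, so $\lambda_1=0$. By Step 1 the other four $\lambda_i$ are positive, so the other four $\tau_i$ vanish. Then $0=\tau_0+\tau_2=2r-s$ and $0=\tau_3+\tau_4=2s-6r$, contradicting $r+s=1$.

*Step 3: the local description.* Near $P$ we may discard every condition that holds strictly at $P$. What remains is at most one inequality $\lambda_j>0$, with $j\le2$, and at most one of (U2), (U3). If (U3) does not remain, we are done, because $\{\tau_3,\lambda_j\}$ and $\{\tau_4,\lambda_j\}$ are admissible.

Suppose that (U3) remains, so $\tau_1,\tau_2\le0$ at $P$. Regard (U3) as a union of three alternatives. Up to symmetry there are three cases.

- *No $\lambda_j$ vanishes.* Since $\mu_3+\mu_4>0$, one of the two $\mu$-inequalities may be discarded. We obtain the sets $\{\tau_1\}$, $\{\tau_2\}$ and $\{\tau_0,\mu_k\}$.
- *$\lambda_0=0$.* By (5), $\lambda_3\lambda_4\le r^2/36$. Hence $\mu_3\mu_4=\lambda_3\lambda_4-\frac{19}{400}r^2<0$, and the third alternative is empty near $P$. We obtain $\{\tau_1,\lambda_0\}$ and $\{\tau_2,\lambda_0\}$.
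- *$\lambda_1=0$.* Then $\tau_1=\tau_2-6\lambda_2<0$, so the first alternative is empty near $P$. The second gives $\{\tau_2,\lambda_1\}$. If $\tau_0<0$, the third is empty near $P$. If $\tau_0\ge0$, then (5) gives $r^2\le m\le6r\min(\lambda_3,\lambda_4)$. So $\mu_3,\mu_4>0$, and the third alternative gives $\{\tau_0,\lambda_1\}$. ∎

**Lemma 3.** *If $S$ is admissible and $P\notin K$, there is a line $\gamma\subset\Sigma$, not containing $P$, on which all functions in $S$ vanish.*

*Proof.* Let $\{\tau_i,\ell\}$ be one of the listed pairs containing $S$. Note that $\ell(X_i)=0$. The quadric $\Sigma\cap\{\ell=0\}$ is nondegenerate and doubly ruled, for the following reasons.

- For $\ell=\lambda_j$, use (5). The two $\tau$'s on the left, together with $\lambda_3,\lambda_4$, are homogeneous coordinates on the hyperplane. The right side is an indefinite quadratic form in $\lambda_3,\lambda_4$. So the quadric has signature $(2,2)$.
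- For $\ell=\mu_3$, the hyperplane consists of the matrices $\operatorname{diag}(\alpha,\beta)+tZ$, where $Z=X_3+19X_4$ has $\det Z>0$. The quadric is the one-sheeted hyperboloid $\alpha\beta+t^2\det Z=1$. The case $\ell=\mu_4$ is symmetric.

Thus the quadric contains two distinct lines through $X_i$. Since $P\neq X_i$, one of them misses $P$. Write it as $X_i+tN$. The identity $\det(X_i+tN)\equiv1$ gives $\langle X_i,N\rangle=0$, so $\tau_i$ also vanishes on this line. ∎

*Proof of Proposition 1.* Let $\gamma\subset\Sigma$ be a line with direction $N$, so $\det N=0$, and let $Q\in\Sigma\setminus\gamma$. Then some line in $\Sigma$ through $Q$ is parallel to $\gamma$ or meets it. Indeed, if $\langle Q,N\rangle=0$, then $\det(Q+tN)\equiv1$. Otherwise some $Y\in\gamma$ has $\langle Q,Y\rangle=1$, and then $\det((1-t)Y+tQ)\equiv1$.

Along this new line, an affine function $\ell$ that vanishes on $\gamma$ equals $\ell(Q)$ in the first case and $t\ell(Q)$ in the second. So it keeps its sign at distances less than $\operatorname{dist}(Q,\gamma)$ from $Q$.

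For each set $S$ in Lemma 2, choose a line $\gamma_S$ by Lemma 3. Take $\delta$ so small that the ball $B(P,2\delta)$ misses all these lines and the description in Lemma 2 holds in it. If $Q\in U$ and $|Q-P|<\delta$, then all functions in some $S$ are positive at $Q$. The construction above, with $\gamma=\gamma_S$, gives the required segment. ∎

### 3.3. Construction of the map

The next lemma is an elementary substitute for the area-preserving lamination of [9]. Let $\mathbb D$ be the open unit disc.

**Lemma 4.** *There is $\kappa>0$ with the following property. For every nonzero nilpotent $N\in\mathbb R^{2\times2}$ and every $\eta>0$, there is a smooth diffeomorphism $\phi$ of $\mathbb R^2$, equal to the identity outside a compact subset of $\mathbb D$, such that*
$$\det\nabla\phi=1,\qquad\operatorname{dist}(\nabla\phi,[I-N,I+N])<\eta,\qquad\int_{\mathbb D}|\nabla\phi-I|\ge\kappa|N|.$$

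*Proof.* After conjugating by a rotation, $N=\begin{pmatrix}0&0\\t&0\end{pmatrix}$. Fix a nonzero radial $g\in C_c^\infty(\frac12\mathbb D)$ such that $h=\partial_1(z_1g)$ satisfies $|h|\le1$. Note that $h\not\equiv0$.

For $\varepsilon=1/k$ with $k\in\mathbb N$, define $T(z)=e^{i\varepsilon tg(z)}z$ on $\mathbb C=\mathbb R^2$. This map rotates each circle about $0$, so it is a diffeomorphism with Jacobian $1$. In $C^1$ we have
$$T(z)=z+\varepsilon tg(z)(-z_2,z_1)+O(\varepsilon^2).$$
Conjugation by $D=\operatorname{diag}(\varepsilon,1)$ divides the lower left entry of a matrix by $\varepsilon$ and multiplies the upper right entry by $\varepsilon$. Therefore
$$\nabla(D\circ T\circ D^{-1})(Dz)=I+h(z)N+O(\varepsilon).$$

The map $D\circ T\circ D^{-1}$ is the identity outside a compact subset of an open $\varepsilon\times1$ rectangle. Define $\phi$ by placing $k$ translated copies of it side by side in $(-\frac12,\frac12)^2\subset\mathbb D$. Then $\int|\nabla\phi-I|\to|N|\int|h|$ as $k\to\infty$. Take $\kappa=\frac12\int|h|$ and $k$ large. ∎

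Let $\mathcal F$ be the set of smooth diffeomorphisms $f$ of $\mathbb R^2$ such that $\nabla f\in U$ everywhere and $f(z)=X_*z$ outside $\Omega$. It contains the linear map $X_*$. With $R=\sup_{X\in U}|X|$, all these maps and their inverses are $R$-Lipschitz. So the uniform closure $\overline{\mathcal F}$ is a nonempty complete metric space of bi-Lipschitz maps, all equal to $X_*$ outside $\Omega$.

**Lemma 5.** *Let $P$ and $\delta$ be as in Proposition 1. There is $\kappa'>0$ such that every $f\in\mathcal F$ can be approximated uniformly by maps $\tilde f\in\mathcal F$ with*
$$\int_\Omega|\nabla\tilde f-\nabla f|\ge\kappa'|G_f|,\qquad G_f=\{z\in\Omega:|\nabla f(z)-P|<\delta\}.$$

*Proof.* Let $z_0\in G_f$ and $Q=\nabla f(z_0)$. Proposition 1 gives a segment $[Q(I-N),Q(I+N)]\subset U$ with $|QN|=\delta$. Since $\det(I+tN)\equiv1$, the matrix $N$ is nilpotent. Also $|N|\ge\delta/R$. By Lemma 4, choose $\phi$ such that $Q\nabla\phi$ takes values in a compact subset of $U$ and
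$$\int_{\mathbb D}|Q\nabla\phi-Q|\ge\kappa\delta/R^2.$$

Put $\phi_\rho(z)=z_0+\rho\,\phi((z-z_0)/\rho)$. As $\rho\to0$, both $\nabla f-Q$ and $\nabla(f\circ\phi_\rho)-Q\nabla\phi_\rho$ tend to zero uniformly on $B(z_0,\rho)$. So for all sufficiently small $\rho$ we have $f\circ\phi_\rho\in\mathcal F$ and
$$\int_{B(z_0,\rho)}|\nabla(f\circ\phi_\rho)-\nabla f|\ge\frac{\kappa\delta}{2R^2}\,\rho^2.$$

Given $\eta>0$, Vitali's covering theorem provides finitely many disjoint such discs in the open set $G_f$, with radii less than $\eta$, that cover at least half of its measure. Modify $f$ in all of them. The resulting $\tilde f\in\mathcal F$ satisfies $|\tilde f-f|\le2R\eta$, and the estimate holds with $\kappa'=\kappa\delta/(4\pi R^2)$. ∎

*Proof of Theorem B.* Let $\omega_k$ be standard mollifiers. The map $\nabla:\overline{\mathcal F}\to L^1(\Omega)$ is the pointwise limit of the continuous maps $f\mapsto\nabla(\omega_k*f)$. By Baire's theorem, a pointwise limit of continuous maps from a nonempty complete metric space to a metric space has a point of continuity. Let $f$ be one.

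Choose $f_j\in\mathcal F$ converging uniformly to $f$. Then $\nabla f_j\to\nabla f$ in $L^1(\Omega)$, so $\nabla f\in\overline U$ a.e.

Suppose that the essential range of $\nabla f|_\Omega$ contains a point $P\notin K$, and take $\delta$ from Proposition 1. Then
$$\liminf_j|G_{f_j}|\ge|\{z\in\Omega:|\nabla f(z)-P|<\delta\}|>0.$$
Lemma 5 gives $\tilde f_j\in\mathcal F$ with $\tilde f_j\to f$ uniformly and $\liminf_j\|\nabla\tilde f_j-\nabla f_j\|_{L^1}>0$. This contradicts continuity at $f$. Hence $\nabla f\in K$ a.e. in $\Omega$. ∎

## 4. Proof of Theorem C

As in [1], we use two standard facts about a sequence $f_j\rightharpoonup f$ in $W^{1,2n}$ on a bounded open set.

1. Each $n\times n$ minor of $\nabla f_j$ converges weakly in $L^2$ to the same minor of $\nabla f$ [4, Theorem 8.20].
2. A subsequence can be modified, on sets whose measures tend to zero, to give $W^{1,2n}$ maps for which $|\nabla f_j|^{2n}$ is equi-integrable [5, Lemma 1.2].

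We also need an elementary case of the compensated compactness of Murat and Tartar [10, 13], which we prove.

**Lemma 6.** *Let $g_j\rightharpoonup g$ and $h_j\rightharpoonup h$ in $L^2(\Omega)$, with $\nabla_yg_j\to0$ and $\nabla_xh_j\to0$ in $H^{-1}(\Omega)$. Then $g=g(x)$, $h=h(y)$, and $g_jh_j\to gh$ in distributions.*

*Proof.* Clearly $\nabla_yg=\nabla_xh=0$. Subtracting the limits, we may assume that $g=h=0$. By Rellich's theorem, $g_j,h_j\to0$ in $H^{-1}_{\rm loc}$. So multiplication by fixed test functions preserves the hypotheses, and it suffices to prove $\int g_jh_j\to0$ when the supports lie in a fixed compact set.

Let $(\xi,\eta)$ be the frequencies dual to $(x,y)$. Plancherel's theorem and the inequality $(1+|\xi|^2+|\eta|^2)^{1/2}\le1+|\eta|+|\xi|$ give
$$\Big|\int g_jh_j\Big|\le\big(\|g_j\|_{H^{-1}}+\|\nabla_yg_j\|_{H^{-1}}\big)\|h_j\|_{L^2}+\|g_j\|_{L^2}\|\nabla_xh_j\|_{H^{-1}}.$$
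The right side tends to zero. ∎

*Proof of Theorem C.* Write $\nabla f_j=\begin{pmatrix}A_j&B_j\\C_j&D_j\end{pmatrix}$, and let $a_j,b_j,c_j,d_j$ be the determinants of the four blocks. They converge weakly in $L^2$ to the block determinants $a,b,c,d$ of $\nabla f$.

Set $i=1$ if $b=0$ a.e., and $i=2$ otherwise. It suffices to prove that $\operatorname{dist}(\nabla f_j,L_i)\to0$ in measure. The $L^{2n}$ bound then gives convergence in $L^p$ for $p<2n$, and $\nabla f\in L_i$ a.e. because $L_i$ is a linear space.

Since $i$ depends only on $f$, we may pass to subsequences. By fact 2 we may assume that $|\nabla f_j|^{2n}$ is equi-integrable. The modification does not affect (1), convergence in measure, or the weak limits of $a_j,b_j,c_j,d_j$. Now $\operatorname{dist}(\nabla f_j,L)\to0$ in $L^{2n}$.

Let $E_j$ be the set where $\nabla f_j$ is closer to $L_2$ than to $L_1$. Let $F_j$ be the orthogonal projection of $\nabla f_j$ onto $L_2$ on $E_j$, and onto $L_1$ elsewhere. By Hölder's inequality, every homogeneous polynomial $M$ of degree $k$, with $1\le k\le2n$, satisfies
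$$M(\nabla f_j)-M(F_j)\to0\quad\text{in }L^{2n/k}.\tag{6}$$

For $w\in W^{1,n}(\Omega;\mathbb R^n)$ we have
$$\partial_{y_l}\det\nabla_xw=\operatorname{div}_x\big(\operatorname{adj}(\nabla_xw)\,\partial_{y_l}w\big).$$
This follows from Piola's identity for smooth $w$, and in general by mollification. Since $n\ge2$, the polynomial $\operatorname{adj}(A)B$ in the two upper blocks vanishes on $L$. So (6) gives $\operatorname{adj}(A_j)B_j\to0$ in $L^2$, and hence $\nabla_ya_j\to0$ in $H^{-1}$. By symmetry, $\nabla_yc_j$, $\nabla_xb_j$ and $\nabla_xd_j$ also tend to zero in $H^{-1}$. Lemma 6 gives $a=a(x)$, $b=b(y)$ and, in distributions,
$$a_jb_j\to ab,\qquad b_jc_j\to bc,\qquad a_jd_j\to ad.\tag{7}$$
On the other hand, (6) gives the following limits in $L^1$:
$$a_jb_j\to0,\qquad(-1)^nb_jc_j-\mathbf 1_{E_j}\det\nabla f_j\to0,\qquad a_jd_j-\mathbf 1_{\Omega\setminus E_j}\det\nabla f_j\to0.\tag{8}$$
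Thus $a(x)b(y)=0$ a.e. If $i=2$, Fubini's theorem therefore gives $a=0$ a.e.

Put $H_j=E_j$ if $i=1$, and $H_j=\Omega\setminus E_j$ if $i=2$. In both cases (7), (8) and equi-integrability give $\int_{H_j}\det\nabla f_j\to0$. By (1) and equi-integrability, the negative part of $\det\nabla f_j$ tends to zero in $L^1$. Hence $\int_{H_j}|\det\nabla f_j|\to0$. Finally,
$$|H_j|\le|\{\det\nabla f_j<\delta\}|+\delta^{-1}\int_{H_j}|\det\nabla f_j|,$$
so $|H_j|\to0$ by (1). Outside $H_j$ we have $\operatorname{dist}(\nabla f_j,L_i)=\operatorname{dist}(\nabla f_j,L)$, which proves the required convergence in measure. ∎
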